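# Facets of multi-separator polytopes with several interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andres, Di Gregorio, Irmai, Naumann and Zhao characterized the facets of multi-separator polytopes with at most one nonzero interaction coefficient, by conditions testable in polynomial time. For inequalities that are tight when all vertices are removed, we extend polynomial-time recognition to any fixed number of interactions, with arbitrary coefficients. We also describe the affine hull of every such face in terms of vertex cuts of size at most two. This gives the exact dimension of the face of every minimal separator inequality and every path inequality. For general inequalities we prove a complete complexity dichotomy in the numbers of positive and negative interaction coefficients.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n$ vertices, and let $F\subseteq\binom V2$ be a set of *interactions*. For $U\subseteq V$, define $y^U\in\{0,1\}^{V\cup F}$ by

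- $y^U_v=1$ if and only if $v\in U$;
- $y^U_{uv}=1$ if and only if $u$ and $v$ lie in one component of $G[U]$.

We say that $U$ *connects* $f\in F$ if $y^U_f=1$; otherwise $f$ is *separated*. Let $P(G,F)$ be the convex hull of the vectors $y^U$. The substitution $x=\mathbf 1-y$ turns it into the multi-separator polytope of [1], which belongs to the optimization problem introduced in [2].

Consider an inequality $a\cdot y\le\alpha$ with integer coefficients written in binary.

- A *root* is a set $U$ with $a\cdot y^U=\alpha$.
- The *terminals* are the ends of the interactions $f$ with $a_f\ne0$.
- The inequality is *homogeneous* if $\alpha=0$, that is, if it is tight at $x=\mathbf 1$.

### Previous results

The *canonical* inequalities are the box inequalities $0\le y\le\mathbf 1$, and the separator and connector inequalities
$$y_f\le\sum_{s\in S}y_s,\qquad\qquad 1-y_f\le\sum_{v\in C}(1-y_v).$$
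Here $S$ meets every path between the ends of $f$, and $G[C]$ contains such a path.

The best previous results are those of Andres, Di Gregorio, Irmai, Naumann and Zhao [1]. They prove that $P(G,F)$ is full-dimensional, and their main result is the following.

> Every facet with at most one nonzero interaction coefficient is canonical. The canonical facets are characterized by graph-theoretic conditions that can be tested in polynomial time.

Beyond one interaction, they characterize the facets in three particular homogeneous families with coefficients $0,\pm1$. These are inequalities $y_f\le y_g$, intersection inequalities, and those path inequalities whose path lies in $G$. General path inequalities are proved valid but are not characterized.

For the related lifted multicut polytope, facet recognition is NP-hard already for cut inequalities [3].

### New results

**Theorem 1.** Given $G$, $F$ and a homogeneous inequality with $t$ terminals, one can decide validity in time $3^t\cdot\mathrm{poly}(\text{input size})$. If the inequality is valid, one can compute the affine hull of its face in the same time, and so decide whether it defines a facet.

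There is no restriction on $F$, on the number of vertex coefficients, or on the signs and sizes of the coefficients. With $k$ nonzero interaction coefficients the time is at most $9^k\cdot\mathrm{poly}$, which is polynomial for $k=O(\log n)$. Recognition of separator facets, proved in [1], is contained in the case $k=1$. For fixed $k$, we also separate this entire class of inequalities in polynomial time (Corollary 4).

Let $\mathrm{FACET}(i,j)$ be the following problem. Given $G$, $F$ and an inequality $a\cdot y\le\alpha$ with at most $i$ positive and at most $j$ negative interaction coefficients, decide whether it defines a facet of $P(G,F)$. The main result of [1] settles the cases $i+j\le1$. We settle all the others.

**Theorem 2.** $\mathrm{FACET}(i,j)$ is solvable in polynomial time if
$$(i,j)\in\{(0,0),(1,0),(2,0),(0,1)\},$$
and is NP-hard for every other pair. More precisely:

- **(a)** $\mathrm{FACET}(3,0)$ is NP-hard even for valid inequalities with seven nonzero coefficients, all $\pm1$, and with $|F|=4$.
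- **(b)** $\mathrm{FACET}(1,1)$ is DP-complete even with $|F|=2$.
- **(c)** $\mathrm{FACET}(0,2)$ is NP-hard even for valid inequalities and with $|F|=4$.

Here DP is the class of intersections of an NP language and a coNP language. Thus, unless P = NP, homogeneity cannot be dropped from Theorem 1, even for two interactions.

We also strengthen the graph-theoretic side of [1]. **Theorem 5** gives explicit equations for every homogeneous face. **Corollary 6** refines the separator facet criterion to an exact codimension formula. **Corollary 7** gives such a formula for all path inequalities.

From [1] we use only full-dimensionality and the polynomial cases $(0,0)$ and $(0,1)$. By full-dimensionality, a valid inequality with $a\ne0$ defines a facet if and only if every equation satisfied by all its roots is a multiple of $a\cdot y=\alpha$.

## 2. The algorithm for homogeneous inequalities

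A *connected set* is a nonempty vertex set that induces a connected subgraph. For every $U$,
$$y^U=\sum_{K\text{ a component of }G[U]}y^K. \tag{1}$$
So a homogeneous inequality is valid if and only if it holds for connected sets. If it is valid, every component of a root is a root. The affine hull of its face is therefore the linear span of the vectors $y^K$ of the connected roots $K$.

We will compute this span by a Steiner tree recursion of Dreyfus–Wagner type [4]. Keeping only a basis during a recursion is a known idea; compare [5, 6]. To apply it here, we need coordinates in which the union of possibly overlapping sets is a bilinear operation.

Define the vector $\nu(K)$, indexed by the sets $X\subseteq V$ with $|X|\le2$, by
$$\nu(K)_X=\begin{cases}1&\text{if }K\cap X=\emptyset,\\0&\text{otherwise.}\end{cases}$$
With $\circ$ denoting the coordinatewise product,
$$\nu(K_1\cup K_2)=\nu(K_1)\circ\nu(K_2). \tag{2}$$
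For connected $K$, the vector $y^K$ is a fixed linear function of $\nu=\nu(K)$:
$$y^K_v=\nu_\emptyset-\nu_{\{v\}},\qquad y^K_{uv}=\nu_\emptyset-\nu_{\{u\}}-\nu_{\{v\}}+\nu_{\{u,v\}}. \tag{3}$$

Fix $T\subseteq V$ with $|T|=t$, and vertex weights $w\ge0$. A *state* is a pair $\sigma=(v,D)$ with $v\in V$ and $D\subseteq T$. Let $\mathcal C(\sigma)$ be the family of connected sets $K$ with $v\in K$ and $K\cap T=D$. Let $\tau(\sigma)$ be the minimum weight of a member, or $\infty$ if there is none. Let $\mathcal O(\sigma)$ be the family of all members of minimum weight, including those that are not inclusion-minimal.

**Lemma 3.** In time $3^t\cdot\mathrm{poly}$ one can compute, for every state $\sigma$, the value $\tau(\sigma)$ and a family $\mathcal B(\sigma)\subseteq\mathcal O(\sigma)$ whose $\nu$-vectors form a basis of $\operatorname{span}\{\nu(K):K\in\mathcal O(\sigma)\}$.

*Proof.* A *split* of $\sigma=(v,D)$ is a pair of states $\sigma_1=(v,D_1)$ and $\sigma_2=(u,D_2)$, where $uv\in E$ and $D$ is the disjoint union of $D_1$ and $D_2$. There are at most $3^tn^2$ splits in total. Two facts hold.

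- **(S1)** If $K_i\in\mathcal C(\sigma_i)$ for $i=1,2$, then $K_1\cup K_2\in\mathcal C(\sigma)$, and its weight is at most $w(K_1)+w(K_2)$. Hence $\tau(\sigma)\le\tau(\sigma_1)+\tau(\sigma_2)$.
- **(S2)** Every $K\in\mathcal C(\sigma)$ with $|K|\ge2$ is a disjoint union of such sets $K_1,K_2$, for some split. To see this, delete an edge at $v$ from a spanning tree of $G[K]$.

To compute $\tau$, start with the value $w_v$ at each state $(v,\{v\}\cap T)$ and with $\infty$ elsewhere. In each round, replace the value of $\sigma$ by the sum of the values of a split whenever that sum is smaller. By (S1), no value drops below $\tau$. By (S2) and induction, after $j-1$ rounds the value of $\sigma$ is at most the weight of every member of $\mathcal C(\sigma)$ with at most $j$ vertices. So $n-1$ rounds suffice.

Call a split *tight* if $\tau(\sigma)=\tau(\sigma_1)+\tau(\sigma_2)<\infty$. For a tight split, (S1) shows that the union of a member of $\mathcal O(\sigma_1)$ and a member of $\mathcal O(\sigma_2)$ lies in $\mathcal O(\sigma)$. Conversely, decompose $K\in\mathcal O(\sigma)$ as in (S2). Then
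$$\tau(\sigma)=w(K_1)+w(K_2)\ge\tau(\sigma_1)+\tau(\sigma_2)\ge\tau(\sigma),$$
so the split is tight and $K_i\in\mathcal O(\sigma_i)$.

Initialize $\mathcal B(v,\{v\}\cap T)=\{\{v\}\}$, and let all other families be empty. In each round, do the following for every $\sigma$.

1. For every tight split, add to $\mathcal B(\sigma)$ all unions $K_1\cup K_2$ with $K_i$ in the previous round's family $\mathcal B(\sigma_i)$.
2. Keep a subfamily whose $\nu$-vectors form a basis of the resulting span.

We always have $\mathcal B(\sigma)\subseteq\mathcal O(\sigma)$. We claim that after $j-1$ rounds the span contains $\nu(K)$ for every $K\in\mathcal O(\sigma)$ with $|K|\le j$. This holds for singletons. Otherwise decompose $K$ as above. By induction, $\nu(K_1)$ and $\nu(K_2)$ lie in the previous round's spans. By (2) and bilinearity, $\nu(K)$ is a linear combination of the vectors of the unions added in step 1. So $n-1$ rounds suffice again.

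Each retained family has $O(n^2)$ members, and all vectors are $0/1$ vectors of length $O(n^2)$. The work per split and round is therefore polynomial. ∎

**Proof of Theorem 1.** If $a_v>0$ for some vertex $v$, then $\{v\}$ violates the inequality. Otherwise put $w_v=-a_v$, let $T$ be the set of terminals, and put
$$\rho(D)=\sum_{f\in F,\ f\subseteq D}a_f\qquad(D\subseteq T).$$
For $K\in\mathcal C(v,D)$ we have $a\cdot y^K=\rho(D)-w(K)$. By (1), the inequality is valid if and only if $\rho(D)\le\tau(v,D)$ for all states.

In that case the connected roots are exactly the members of the families $\mathcal O(v,D)$ with $\rho(D)=\tau(v,D)$. By Lemma 3 and (3), the vectors $y^K$ with $K$ in the corresponding families $\mathcal B(v,D)$ span the affine hull of the face. Gaussian elimination finishes the computation. ∎

**Corollary 4.** Fix $k$. Given a rational point $y^*$, one can in polynomial time find a valid homogeneous inequality with at most $k$ nonzero interaction coefficients that $y^*$ violates, or decide that there is none.

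*Proof.* Enumerate the sets $F_0\subseteq F$ of size at most $k$, and let $T$ be the set of their ends. Introduce a variable $\pi_\sigma$ for each state with $\mathcal C(\sigma)\ne\emptyset$. A vector $a$ supported on $V\cup F_0$ gives a valid homogeneous inequality if and only if some $\pi$ satisfies
$$a_v\le0,\qquad \pi_{(v,\{v\}\cap T)}\le-a_v,\qquad \pi_\sigma\le\pi_{\sigma_1}+\pi_{\sigma_2},\qquad \rho(D)\le\pi_{(v,D)}$$
for all vertices, all such states and all splits among them.

For necessity, take $\pi=\tau$. For sufficiency, (S2) and induction give $\pi_\sigma\le w(K)$ for every $K\in\mathcal C(\sigma)$. Now maximize $a\cdot y^*$ over this linear system with $-\mathbf 1\le a\le\mathbf 1$, and test whether the optimum is positive. ∎

*Remark.* Under the Exponential Time Hypothesis, $3^t$ cannot be replaced by $2^{o(t)}$ in Theorem 1. Given a graph $H$ and $\kappa\ge0$, let $G$ be complete on $V(H)\cup\{r\}$ and let $F=E$. The inequality
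$$\sum_{v\in V(H)}y_{rv}-\sum_{uv\in E(H)}y_{uv}\le\kappa y_r$$
is valid exactly when $H$ has no independent set larger than $\kappa$. Under the hypothesis, this cannot be decided in time $2^{o(|V(H)|)}$ [7].

## 3. Explicit equations for homogeneous faces

Fix $W\subseteq V$, and call the components of $G-W$ *pieces*. A nonempty set $R\subseteq V$ is *realizable* if it lies in one component of $G-(W\setminus R)$. Let $V_R$ be the vertex set of that component. Let $\mathcal K_R$ be the family of connected sets $K$ with $R\subseteq K\subseteq V_R$.

A set $X\subseteq V_R$ *blocks* $R$ if $R$ is not contained in one component of $G[V_R\setminus X]$. In particular, $X$ blocks $R$ if it meets $R$.

Let $\mathcal R$ be a family of realizable sets. We say that $(W,\mathcal R)$ *describes* a valid homogeneous inequality if its connected roots are exactly the connected subsets of $V\setminus W$ and the members of the families $\mathcal K_R$, $R\in\mathcal R$.

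Every valid homogeneous inequality has such a description. Let $W$ contain the terminals and all $v$ with $a_v\ne0$, and let $\mathcal R$ consist of the realizable sets $R\subseteq W$ with
$$\sum_{v\in R}a_v+\sum_{f\subseteq R}a_f=0.$$

For $c\in\mathbb R^{V\cup F}$, set $c_{uv}=0$ when $uv\notin F$.

**Theorem 5.** Let $(W,\mathcal R)$ describe a valid homogeneous inequality. The equation $c\cdot y=0$ holds on its face if and only if

- **(E0)** $c_v=0$ for $v\notin W$, and $c_{uv}=0$ whenever $u,v$ lie in one piece;

and, for every $R\in\mathcal R$,

- **(E1)** $c_{uv}=0$ for every pair $\{u,v\}\subseteq V_R$ that does not block $R$;
- **(E2)** $\sum_{v\in V_R\setminus\{u\}}c_{uv}=0$ for every $u\in V_R$ that does not block $R$;
- **(E3)** $c\cdot y^{V_R}=0$.

The codimension of the face is the dimension of the solution space of this system.

*Proof.* Suppose that $c\cdot y=0$ holds on the face. Singletons give $c_v=0$ outside $W$. For $u,v$ in one piece, apply the equation to a shortest $u$–$v$ path in $G-W$. All other pairs on this path are closer, so induction on the distance gives $c_{uv}=0$. This proves (E0). Condition (E3) holds because $V_R$ is a root.

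For the other two conditions, note that $V_R\cap W\subseteq R$. Hence:

$(*)$ A shortest path in $G[V_R]$ from a vertex $v\notin R$ to $R$ lies, apart from its last vertex, in the piece of $v$.

Suppose $\{u,v\}$ does not block $R$. By (E0), we may assume that $u$ and $v$ lie in different pieces. Let $K$ be the component of $G[V_R\setminus\{u,v\}]$ containing $R$. By $(*)$, both $u$ and $v$ have a neighbour in $K$. So $K$, $K+u$, $K+v$ and $K+u+v$ are connected roots. The inclusion–exclusion device of [1] gives (E1):
$$c_{uv}=c\cdot\left(y^{K+u+v}-y^{K+u}-y^{K+v}+y^K\right)=0.$$

Suppose $u$ does not block $R$, and let $K$ be the component of $G[V_R\setminus\{u\}]$ containing $R$. Comparing the connected roots $K$ and $K+u$, and using $c_u=0$, gives $\sum_{v\in K}c_{uv}=0$. If $v\in V_R\setminus(K+u)$, every path from $v$ to $R$ in $G[V_R]$ passes through $u$. By $(*)$, $v$ lies in the piece of $u$, so $c_{uv}=0$. This proves (E2).

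Conversely, assume (E0)–(E3). By (E0), the equation holds for connected subsets of $V\setminus W$. Let $K\in\mathcal K_R$ and $X=V_R\setminus K$. Then $X\cap W=\emptyset$, and no subset of $X$ blocks $R$. Therefore
$$c\cdot y^K=c\cdot y^{V_R}-\sum_{u\in X}\Big(c_u+\sum_{v\in V_R\setminus\{u\}}c_{uv}\Big)+\sum_{\{u,v\}\subseteq X}c_{uv}=0.$$
By (1), the equation holds on the whole face. The last assertion follows because the face contains the origin. ∎

### Separator inequalities

Let $f=pq\in F$, and let $S$ be an inclusion-minimal set meeting all $p$–$q$ paths. The inequality $y_f\le\sum_{s\in S}y_s$ is described by $W=S$ and the sets $R_s=\{p,q,s\}$, $s\in S$. Write $V_s=V_{R_s}$, and let $C_s$ be the set of single vertices that block $R_s$.

Call a pair $(u,s)$ *free* if $u\in V_s\setminus C_s$. Let $N$ be the set of vertices $u$ that have a free pair $(u,s)$ with $us\notin F$. These are the non-degenerate vertices of [1].

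Define a multigraph $J$ on $N\cup\{\infty\}$. It has one edge for each $e\in F$ such that

1. $e$ is not contained in a piece;
2. $e$ meets $C_s$ whenever $e\subseteq V_s$;
3. $e$ is not a free pair.

The end $u$ of $e=uv$ is kept if $u\in N$ and $v\in V_s$ for some free pair $(u,s)$. Otherwise that end is replaced by $\infty$. In particular, $f$ becomes a loop at $\infty$.

**Corollary 6.** The codimension of the separator face is the dimension of the cycle space of $J$. In particular, the face is a facet if and only if $J-f$ is a forest.

*Proof.* Let $A$ and $B$ be the pieces containing $p$ and $q$, taken to be empty if the respective vertex is in $S$. For every $s$ we have $C_s\setminus S\subseteq A\cup B\subseteq V_s$.

An interaction satisfying condition 1 has at most one end in $A$ and at most one in $B$. In $G[V_s]$, the $p$–$s$ paths lie in $A+s$ and the $q$–$s$ paths lie in $B+s$. So such an interaction, if contained in $V_s$, blocks $R_s$ exactly when it meets $C_s$. Hence (E0) and (E1) leave precisely the unknowns $c_s$, $s\in S$, and the $c_e$ with $e$ satisfying conditions 1 and 2. The equations (E3) merely determine the $c_s$.

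For a free pair $(u,s)$, equation (E2) reads
$$c_{us}+\sum_{v\in V_s\setminus(S+u)}c_{uv}=0.$$
Every surviving term of the sum has $v\in C_s\setminus S\subseteq A\cup B$. So the sum is the same for all free pairs at $u$. If $us\in F$, the equation merely determines $c_{us}$, which occurs in no other equation (E2).

What remains is one equation for each $u\in N$: the unknowns on the edges of $J$ at $u$ sum to zero. Every edge of $J-\infty$ joins $A$ to $B$. After negating the rows of $N\cap B$, we therefore have the incidence matrix of an orientation of $J$, without the redundant row $\infty$. Its kernel is the cycle space. ∎

### All path inequalities

Let $m\ge2$, and let $v_0v_1\dots v_mv_0$ be a cycle in the graph $(V,F)$. The *path inequality* of [1] is
$$\sum_{i=1}^m y_{v_{i-1}v_i}-\sum_{i=1}^{m-1}y_{v_i}-y_{v_0v_m}\le0. \tag{4}$$
Put $W=\{v_0,\dots,v_m\}$. The *end segments* are the $2m+1$ sets of the form $\{v_0,\dots,v_i\}$ or $\{v_i,\dots,v_m\}$. Let $\mathcal R$ be the family of realizable end segments. Let $h$ be the number of chords of the cycle in $(V,F)$.

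Define a $0/1$ matrix $M$ as follows.

- Its rows are the pairs $(u,R)$ such that $R\in\mathcal R$ and $u\in V_R$ does not block $R$.
- Its columns are the $e\in F$ that are contained neither in $W$ nor in a piece, and that block every $R\in\mathcal R$ with $e\subseteq V_R$.
- The entry in row $(u,R)$ and column $e$ is $1$ if and only if $u\in e\subseteq V_R$.

**Corollary 7.** The face of (4) has codimension
$$1+(2m+1-|\mathcal R|)+h+\dim\ker M.$$
So (4) defines a facet if and only if all end segments are realizable, the cycle is chordless in $(V,F)$, and $M$ has linearly independent columns. This can be tested in polynomial time, with no bound on $m$.

*Proof.* Let $K$ be connected and let $R=K\cap W$. If $R=W$, then $K$ is a root. Otherwise each maximal run of consecutive vertices in $R$ contributes $0$ to the left side of (4) if it contains $v_0$ or $v_m$, and $-1$ if it does not. There is a further $-1$ if $v_0,v_m\in R$. Hence $(W,\mathcal R)$ describes (4).

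On the coordinates not contained in $W$, conditions (E0)–(E2) define a copy of $\ker M$. The $2m+2+h$ coordinates contained in $W$ occur only in (E3).

The $|\mathcal R|$ equations (E3) are linearly independent on those coordinates. Indeed, among the end segments:

- $y_{v_0v_m}$ is nonzero only for $W$;
- $y_{v_{i-1}}-y_{v_{i-1}v_i}$ is nonzero only for $\{v_0,\dots,v_{i-1}\}$;
- $y_{v_i}-y_{v_{i-1}v_i}$ is nonzero only for $\{v_i,\dots,v_m\}$.

So the solution space has dimension $\dim\ker M+2m+2+h-|\mathcal R|$. ∎

Suppose that $v_0\dots v_m$ is a path in $G$. Then all end segments are realizable, and no set disjoint from $W$ blocks any of them. All columns therefore have the form $uv_i$. If the piece of $u$ is adjacent to $v_l$, the rows $(u,R)$ with $v_l\in R$ force every $c_{uv_i}$ to vanish. Only chordlessness remains, which is the criterion of [1].

In general the matrix condition is needed. If $G$ is the path $v_0uv_1v_2$ and $uv_1,uv_2\in F$, these two columns are equal.

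## 4. Proof of the dichotomy

Every pair outside the list in Theorem 2 dominates $(3,0)$, $(1,1)$ or $(0,2)$. So it suffices to solve the case $(2,0)$ and prove (a)–(c).

### 4.1 Two positive coefficients

Consider a facet $a\cdot y\le\alpha$ with one or two positive interaction coefficients and no negative ones. We show that $\alpha=0$, so that Theorem 1 applies.

No vertex $v$ belongs to all roots, because $y_v=1$ is not a multiple of $a\cdot y=\alpha$. It follows that $a_v\le0$ for all $v$: otherwise, adding $v$ to a root that omits it would violate the inequality. It also follows that no interaction is connected by all roots.

The empty set gives $\alpha\ge0$. Suppose $\alpha>0$. Then every root connects an interaction with a positive coefficient. So there are two such interactions $f$ and $g$, a root $U$ connecting $f$ but not $g$, and a root $U'$ connecting $g$ but not $f$. Then
$$a\cdot y^{U\cup U'}\ge a\cdot y^U+a\cdot y^{U'}=2\alpha>\alpha,$$
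a contradiction. ∎

### 4.2 Three positive coefficients

The following problem is NP-complete, by Fellows [8] and Bienstock [9]. Given a graph $\Gamma$ and distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are an $s_1$–$t_1$ path and an $s_2$–$t_2$ path that are disjoint and have no edge between them. We may assume that $\Gamma$ is connected.

To build $G$, add vertices $p_i,q_i$ for $i=1,2,3$, and vertices $h_1,h_{12},h_{13},h_{23}$. Add the edges $q_1t_1$ and $q_2t_2$, and the following edges.

| Vertex | Neighbours |
|---|---|
| $h_1$ | $p_1,s_1$ |
| $h_{12}$ | $p_1,q_1,p_2,q_2$ |
| $h_{13}$ | $p_1,q_1,p_3,q_3$ |
| $h_{23}$ | $p_2,s_2,p_3,q_3$ |

Let $F=\{p_1q_1,p_2q_2,p_3q_3,h_1h_{23}\}$, and consider
$$y_{p_1q_1}+y_{p_2q_2}+y_{p_3q_3}\le1+y_{h_1}+y_{h_{12}}+y_{h_{13}}+y_{h_{23}}. \tag{5}$$
Connecting $p_iq_i$ requires a vertex $h_I$ with $i\in I$. Hence (5) is valid.

*Suppose the two paths do not exist.* A root $U$ containing $h_1$ must contain $h_{23}$, omit $h_{12}$ and $h_{13}$, and connect all three pairs $p_iq_i$. So $\Gamma[U\cap V(\Gamma)]$ contains an $s_1$–$t_1$ path and an $s_2$–$t_2$ path. These paths meet or are adjacent, so $U$ connects $h_1h_{23}$. Thus all roots satisfy $y_{h_1h_{23}}=y_{h_1}$, and (5) is not a facet.

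*Suppose the two paths exist.* Let $c\cdot y=\gamma$ hold for all roots, and let $Z$ be the set of vertices other than the four $h_I$.

The three sets $Z+h_I$ with $|I|=2$ are roots. Each $v\in Z$ can be deleted from one of them without changing any other coordinate: use $I=23$ for $p_1,q_1$, use $I=13$ for $p_2,q_2$, and use $I=12$ otherwise. So $c_v=0$ on $Z$.

Adding a second vertex $h_{I'}$ with $|I'|=2$ gives another root and connects the remaining pair. Hence $c_{h_{I'}}=-c_{p_iq_i}$ for both $i\in I'$. So for some $\lambda$,
$$c_{p_iq_i}=\lambda\ \ (i=1,2,3),\qquad c_{h_{12}}=c_{h_{13}}=c_{h_{23}}=-\lambda,\qquad\gamma=\lambda.$$

The root $Z+h_1+h_{23}$ connects $h_1h_{23}$. Deleting the vertices of $\Gamma$ outside the two paths gives a root that does not. Hence $c_{h_1h_{23}}=0$ and $c_{h_1}=-\lambda$. So (5) is a facet, which proves (a). ∎

### 4.3 One coefficient of each sign

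The remaining reductions use a standard layered construction, as in the forbidden-pairs path problem [10]. A *chain* from $p$ to $q$ consists of disjoint nonempty layers of new vertices. Consecutive layers are completely joined, $p$ is joined to the first layer, and $q$ is joined to the last.

Facet recognition is in DP: validity is in coNP, and the existence of $|V|+|F|$ affinely independent root vectors is in NP.

For hardness, we use the problem of deciding whether the minimum vertex cover size $\mathrm{vc}(H)$ of a graph $H$ equals a given $\kappa$. It is equivalent to Exact Clique, which Papadimitriou and Yannakakis proved DP-complete in their study of facet recognition [11]. Put $N=|V(H)|$ and $\beta=\kappa+1$. Discarding trivial instances and adding isolated vertices, we may assume that $H$ has an edge and $1\le\beta<N$.

Choose $\beta$-subsets $S_1,\dots,S_N$ of $V(H)$ with linearly independent incidence vectors. For example, take all $\beta$-subsets of a fixed $(\beta+1)$-set $Q$, and for each $v\notin Q$ take $v$ together with $\beta-1$ elements of $Q$.

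The graph $G$ has vertices $p,q,r$ and a set of *labels* $L=V(H)\cup\{o\}$, and is completed as follows.

- Join $r$ to all labels.
- For each $j$, add a vertex $d_j$ adjacent to $p$, to $q$, and to the labels in $S_j$.
- Add a chain from $p$ to $q$ with one two-vertex layer for each edge $uv$ of $H$. Join one vertex of the layer to the label $u$, the other to the label $v$, and both to $o$.

Let $F=\{pq,pr\}$ and $\theta=y_{pq}-y_{pr}+y_r-1$. Consider
$$\beta\theta\le\sum_{v\in L}(1-y_v). \tag{6}$$

We have $\theta\le1$. If $\theta=1$, then $r\in U$, and the component of $p$ contains $q$ but no label. This component contains some $d_j$ or meets every layer. So $L\setminus U$ contains some $S_j$, or contains $o$ and a vertex cover of $H$. Conversely, each $S_j$, and each vertex cover together with $o$, occurs as $L\setminus U$ for a set $U$ with $\theta=1$.

Hence (6) is valid if and only if $\mathrm{vc}(H)\ge\kappa$. If $\mathrm{vc}(H)>\kappa$, all roots contain $o$, so (6) is not a facet.

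Suppose $\mathrm{vc}(H)=\kappa$, and let $c\cdot y=\gamma$ hold for all roots. The set $L+r$ is a root, and adding any one further vertex changes no other coordinate. So $c_v=0$ for $v\notin L+r$. Comparing the roots $L+r$, $V$ and $V-r$ gives $c_{pq}=-c_{pr}=c_r=:\mu$. The equation therefore reads
$$\mu\theta=\sum_{v\in L}c_v(1-y_v).$$
The roots with $L\setminus U=S_j$ give $\sum_{v\in S_j}c_v=\mu$ for every $j$. By linear independence, $c_v=\mu/\beta$ on $V(H)$. A minimum vertex cover then gives $c_o=\mu/\beta$. So (6) is a facet, which proves (b). ∎

### 4.4 Two negative coefficients

We reduce from satisfiability. Let $\Phi$ be a nonempty conjunction of nonempty clauses in the variables $\xi_1,\dots,\xi_{m-1}$. Put $\beta=m+1$. In this subsection we use $x=\mathbf 1-y$, and indices $j$ are taken modulo $4$.

**Construction.** The *core* $G[W]$ consists of

- four terminals $r_0,r_1,r_2,r_3$;
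- a path $v_0v_1\dots v_{4m+1}$, with each $v_i$ joined to $r_{i\bmod4}$;
- three further paths $r_1b_1b_2r_2$, $\ r_2dr_3$ and $r_3b_3b_0r_0$.

Write $Q_j=\{v_i:i\equiv j\}$. Then $|Q_0|=|Q_1|=\beta$ and $|Q_2|=|Q_3|=m$.

Outside the core, add a vertex $u$ adjacent to $b_2$ and $b_3$. Add a chain from $u$ to $r_0$ with one layer for each clause and one vertex for each literal of that clause. Join each chain vertex to its *guard*. The guard is $v_{4i-1}$ for the literal $\xi_i$, and $v_{4i+2}$ for the literal $\neg\xi_i$.

Let $f=r_0r_2$, $g=r_1r_3$ and $F=\{f,g,ub_0,ub_1\}$. Give weight $w_v=\beta$ to the terminals and weight $w_v=1$ to the other core vertices. Consider
$$\beta(x_f+x_g)\le\sum_{v\in W}w_vx_v. \tag{7}$$
In the $y$-coordinates, both interaction coefficients are negative. For $U\subseteq V$, write $S=W\setminus U$, so that the right side of (7) is $w(S)$.

**Validity.** Let $\Pi_j$ consist of the paths $r_jv_iv_{i+1}r_{j+1}$ with $i\equiv j$ and $0\le i\le4m$, together with the further path from $r_j$ to $r_{j+1}$ if $j\ne0$. Each $\Pi_j$ consists of $\beta$ internally disjoint paths. The families $\Pi_j$ and $\Pi_{j+2}$ have no vertex in common.

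Say that $S$ *hits* $\Pi_j$ if it meets all its paths. Then $S_j=S\cap V(\Pi_j)$ has weight at least $\beta$. Equality holds only if $S_j$ is a single terminal or a *transversal*, meaning one inner vertex from each path.

If $r_jr_{j+2}$ is separated, then $S$ hits one of $\Pi_j,\Pi_{j+1}$ and one of $\Pi_{j+2},\Pi_{j+3}$. So $w(S)\ge\beta$. If both $f$ and $g$ are separated, then $S$ hits one of every two consecutive families. It therefore hits two opposite families, and $w(S)\ge2\beta$. Thus (7) is valid.

Put
$$Y=\{r_2,r_3,b_2,b_3,d\}\cup Q_2\cup Q_3.$$
All guards lie in $Y$. The core edges leaving $Y$ are exactly the middle edges of the paths in $\Pi_1\cup\Pi_3$.

**Claim.** Some root has $y_{ub_0}\ne y_{ub_1}$ if and only if $\Phi$ is satisfiable.

*Proof.* Given a satisfying assignment, let $S$ consist of $b_2,b_3,v_1,v_{4m}$ and, for $1\le i\le m-1$, the vertices

- $v_{4i-1}$ and $v_{4i+1}$ if $\xi_i$ is true;
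- $v_{4i}$ and $v_{4i+2}$ if $\xi_i$ is false.

This is a transversal of $\Pi_1\cup\Pi_3$, so it has weight $2\beta$. Let $U^*$ consist of $W\setminus S$, the vertex $u$, and the vertex of one true literal in each layer. The guards of these vertices lie in $S$. So no edge of $G[U^*]$ leaves $Y$, both $f$ and $g$ are separated, and $U^*$ is a root.

The set $S$ also meets every edge $v_{4i}v_{4i+1}$. Hence the core vertices in the component of $u$ are exactly $r_0$, $b_0$ and those of $Q_0\setminus S$. Thus $y_{ub_0}=1$ and $y_{ub_1}=0$.

Conversely, let $U$ be a root with $y_{ub_0}\ne y_{ub_1}$. Then $u\in U$. Since $b_0b_3ub_2b_1$ is a path, $S$ contains some $b_j$. In particular $w(S)>0$, so $f$ or $g$ is separated.

If only one of them were separated, $S$ would have weight $\beta$ and hit two families. It would then be contained in the vertex sets of both. This is impossible, because each $b_j$ belongs to only one family.

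So both are separated and $w(S)=2\beta$. The set $S$ hits two opposite families and is contained in their union. As it contains some $b_j$, we have $S=S_1\cup S_3$. Each of $S_1,S_3$ is a single terminal or a transversal, and they are not both terminals.

Suppose $S_1$ is a single terminal, so that $S_3$ is a transversal.

- If $S_1=\{r_1\}$, the path $r_0v_0v_1v_2r_2$ connects $f$, a contradiction.
- If $S_1=\{r_2\}$, then $U$ contains the path $r_0v_0v_1r_1b_1b_2u$. Since $g$ is separated, $b_3\in S$, and so $b_0\in U$. Then both $b_0$ and $b_1$ lie in the component of $u$, again a contradiction.

The reflection $v_i\leftrightarrow v_{4m+1-i}$, $r_j\leftrightarrow r_{1-j}$, $b_j\leftrightarrow b_{1-j}$ is an automorphism of $G[W+u]$ that exchanges $\Pi_1$ with $\Pi_3$ and $f$ with $g$. So the same argument shows that $S_3$ is not a single terminal.

Thus $S$ is a transversal of $\Pi_1\cup\Pi_3$. In particular, $U$ contains $d$ and all terminals, so $Y\cap U$ is connected and contains $r_2$ and $r_3$.

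Let $K$ be the component of $u$. It contains $b_0$ or $b_1$, and hence $r_0$ or $r_1$. Since $f$ and $g$ are separated, $K\cap Y=\emptyset$. Therefore $b_2,b_3\in S$ and $b_0,b_1\in U$. As $K$ contains only one of $b_0,b_1$, it contains only one of $r_0,r_1$.

The only core vertex outside $Y$ adjacent to $u$ or to the chain is $r_0$. So $K$ contains $r_0$ and meets every layer. The guards of its chain vertices lie in $S$.

If $K$ contained vertices for both $\xi_i$ and $\neg\xi_i$, then $v_{4i-1},v_{4i+2}\in S$. Since $S$ is a transversal, the path $r_0v_{4i}v_{4i+1}r_1$ would lie in $U$, a contradiction. So the literals in $K$ are consistent and satisfy $\Phi$. ∎

If $\Phi$ is unsatisfiable, all roots satisfy $y_{ub_0}=y_{ub_1}$, so (7) is not a facet.

**If $\Phi$ is satisfiable, then (7) is a facet.** Let $c\cdot x=\gamma$ hold for all roots.

Every superset of $W$ is a root. The root $V$ gives $\gamma=0$. The roots $V-z$ give $c_z=0$ for all chain vertices $z$. The root $V-u$ gives
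$$c_u+c_{ub_0}+c_{ub_1}=0.$$
Delete from $U^*$ first its chain vertices and then $u$. Both resulting sets are roots. The two comparisons give $c_{ub_0}=0$ and $c_u=0$, and hence $c_{ub_1}=0$.

The remaining roots that we use have the form $U=W\setminus S$.

1. The sets $S=\{r_j\}$ give $c_{r_0}=c_{r_2}=-c_f$ and $c_{r_1}=c_{r_3}=-c_g$.

2. Every transversal of $\Pi_1\cup\Pi_3$ gives a root, since it cuts off $Y$. So does every transversal of $\Pi_0\cup\Pi_2$, since it cuts off $\{r_0,r_3,b_0,b_3\}\cup Q_0\cup Q_3$. Changing the chosen vertex on one path shows that all $c_{v_i}$ have a common value $\lambda$, and that $c_{b_0}=c_{b_3}$ and $c_{b_1}=c_{b_2}$.

3. The sets $S=Q_0+r_3$ and $S=Q_1+r_2$ have weight $2\beta$. They leave the components $\{r_0,b_0,b_3\}$ and $\{r_1,b_1,b_2\}$, respectively, so they give roots. Hence $c_f=c_g=-\beta\lambda$.

4. The set $S=Q_3+r_2+b_3$ has weight $2\beta$ and leaves the component $\{r_3,d\}$, so it gives a root. Hence $c_g+m\lambda+c_{b_3}=0$, that is, $c_{b_3}=\lambda$.

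5. A transversal of $\Pi_1\cup\Pi_3$ now gives $c_{b_2}=\lambda$. A transversal of $\Pi_0\cup\Pi_2$ gives $c_d=\lambda$.

So the equation is a multiple of the equation of (7). This proves (c) and completes the proof of Theorem 2. ∎

Inequalities (6) and (7) are both tight at $U=V$. Thus, unless P = NP, Theorem 1 has no analogue for faces through the opposite vertex $x=0$.
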